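# Weyl Relations and Quantitative Mixing on Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Z. J. Wang's theorem that an ergodic nilmanifold automorphism mixes at an explicit exponential rate, super-exponential in the irrational case, for observables regular only along the stable or the weak unstable directions. We expand the correlation in Fourier series on the central tori. Each term is bounded using a Liouville-type inequality and, for neutral frequencies, an uncertainty inequality read off from the Weyl relation. No irreducible representations are used. The rates are Wang's, and fewer derivatives are needed. The same lemmas give Wang's theorems on fractional equations and on mixing of all orders.

## 1. Introduction

Let $\mathcal X=N/\Gamma$, where $N$ is a connected, simply connected nilpotent Lie group of step $k$ and $\Gamma$ is a lattice. Let $\varrho$ be the invariant probability measure and $\mathcal H$ the space of $L^2$ functions of mean zero. Write $\mathfrak n=\mathfrak n_1\supset\dots\supset\mathfrak n_{k+1}=0$ for the descending central series of $\mathrm{Lie}(N)$, and put
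$$d_i=\dim(\mathfrak n_i/\mathfrak n_{i+1}),\qquad d=\max_i d_i,\qquad s_0=\dim\mathfrak n+1 .$$

Let $a$ be an automorphism of $N$ with $a(\Gamma)=\Gamma$, and put $A=da$. For $\theta\in\mathbb R$, let $W_\theta\subset\mathfrak n$ be the Lyapunov subspace belonging to the eigenvalues of modulus $e^\theta$. Set $W_-=\bigoplus_{\theta<0}W_\theta$ and $W_{+0}=\bigoplus_{\theta\ge0}W_\theta$. Three numbers govern the speed of mixing.

- $\chi$ is the least $|\theta|$ with $\theta\ne0$ and $W_\theta\neq0$.
- $\rho=\min_p\max_{p(\zeta)=0}\big|\log|\zeta|\big|$, where $p$ runs over the $\mathbb Q$-irreducible factors of the characteristic polynomial of $A$ on $\mathfrak n/\mathfrak n_2$.
- $\delta=1$ if some eigenvalue of $A$ on $\mathfrak n$ is a root of unity (*rational type*), and $\delta=0$ otherwise (*irrational type*).

### 1.1. Background and previous results

On tori, Lind [L] deduced exponential mixing from a Diophantine lemma of Katznelson [K]; see [S] for recent refinements. On nilmanifolds, exponential mixing is due to Gorodnik and Spatzier [GS1], with extensions to commuting automorphisms in [GS2] and [BV]. Those proofs rest on the Green–Tao equidistribution theorem. Their rates are not explicit, and their norms involve all directions. Resonances in the Heisenberg case were computed by Faure [Fa] and Forni [Fo].

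Wang [W] obtained explicit rates on all nilmanifolds under partial regularity, and we know of no other proof of that result. Wang first solves fractional cohomological equations along abstract Diophantine subspaces. This uses Kirillov theory, the Howe–Richardson description of $L^2(\mathcal X)$, a model of Flaminio and Forni [FF], and Mackey theory, on a sequence of quotients of $N$. Several families of subspaces are then matched with the Lyapunov splitting.

### 1.2. Main contributions

1. *No representation theory of $N$.* The tools just listed are replaced by a comparison of $\|Pg\|$ with $\|Pe^{uY}g\|$, where $P$ is the spectral projection onto a half-line (Lemma 4.2).
2. *No auxiliary subspaces, quotient groups or induction.* The correlation is estimated one frequency at a time. The only case distinction is whether the frequency vanishes on $W_-$.
3. *No solvability theorem as input.* The mixing estimate is proved directly in Sections 3–5. Besides the spectral theorem, it quotes three classical facts, stated in §3.1.

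### 1.3. Overview of the main results

Let $\|\cdot\|_{W,s}$ be the Sobolev norm of order $s$ that uses only derivatives along $W$ (§4.1).

**Theorem 1.1.** *Let $a$ be ergodic, $r>0$, $0<t<\frac12$ and $\epsilon>0$. For all $m\ge0$ and all $\psi,\xi\in\mathcal H$ for which the right side is finite,*
$$
\begin{aligned}
|\langle\psi\circ a^m,\xi\rangle|\le{}&C_{r,\epsilon}\,e^{-r(\chi-\epsilon)m}\,\|\psi\|_{W_-,\,r}\,\|\xi\|_{W_{+0},\,r(d-1)}\\
&+\delta\,C_{t,\epsilon}\,e^{-t(\rho-\epsilon)m}\,\|\psi\|_{W_-,\,t}\,\|\xi\|_{W_{+0},\,1+t(d_1-1)} .
\end{aligned}
$$

**Remark 1.2** (*Comparison with previous results*). For $m<0$, apply the theorem to $a^{-1}$, which has the same $\chi,\rho,\delta$. Taking $t$ close to $\frac12$ gives [W, Theorem 10.1], the precise form of [W, Theorem 1.3]. There the rates are $r(\chi-\epsilon)$ and $\frac12\rho-\epsilon$. The orders for $\psi$ are $r$ and $\frac12$, and those for $\xi$ are the larger numbers $rd$ and $s_0$.

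The other three main theorems of [W] are proved after Theorem 1.1: fractional solvability in Section 6, multiple mixing in rank one in Section 7, and multiple mixing in higher rank in Section 8.

## 2. Proof strategy: ideas and their origins

The space $\mathcal H$ splits according to the characters $\lambda$ of the central tori, and $a$ permutes the pieces.

If $\lambda$ is nonzero on $W_-$, its restriction there cannot be very small, because $\lambda$ is integral. The frequency of $\psi$ that $a^m$ carries to $\lambda$ is then exponentially large along $W_-$. This is Lind's argument.

If $\lambda$ vanishes on $W_-$, we find a contracted vector $X$ and an expanded vector $Y$ with $\lambda([X,Y])\ne0$. The flow of $Y$ translates the spectrum of $X$. Hence a function regular along $Y$ has little $X$-spectrum near $0$, which is where the $X$-spectrum of $\psi\circ a^m$ concentrates.

Central characters and commutation relations have been used on nilmanifolds since Green [G] and Parry [P]. Bounds on spectral measures by commutators are classical; see Putnam [Pu] and, for Weyl relations, Miyamoto [M]. The integral forms $\lambda([\,\cdot\,,Y])$ occur in [FF] and [W]. From [W] we take the use of $|X|^t$, $t<\frac12$, to turn small spectral mass into decay, and the splitting of a multiple correlation into two blocks.

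## 3. Notations and preparative steps

### 3.1. Basic notations

Fix a Euclidean norm on $\mathfrak n$ and put $N_i=\exp\mathfrak n_i$. Constants in $\ll$ and $\asymp$ may depend on the fixed data and parameters. They never depend on functions, frequencies or times.

Let $\pi(g)f(x)=f(g^{-1}x)$ and $e^X=\pi(\exp X)$. We also write $X$ for the skew-adjoint generator of $s\mapsto e^{sX}$, and define $|X|^t$ by spectral calculus. Then
$$e^X(f\circ a)=(e^{AX}f)\circ a,\qquad\text{hence}\qquad |X|^t(f\circ a)=(|AX|^tf)\circ a. \tag{3.1}$$

We have $[W_\theta,W_{\theta'}]\subset W_{\theta+\theta'}$, and $\|A^m|_{W_\theta}\|\ll e^{(\theta+\epsilon)m}$ for $m\ge0$. The projections onto the $W_\theta$ are real polynomials in $A$, so they preserve each $\mathfrak n_i$.

We quote the following facts.

- **Malcev** [CG, Chapter 5]. The set $\log(\Gamma\cap N_i)$ spans $\mathfrak n_i$ and projects onto a lattice in $\mathfrak n_i/\mathfrak n_{i+1}$.
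- **Kronecker.** If all roots of a monic integer polynomial have modulus $1$, they are roots of unity.
- **Heinz** [H], [Ka]. Let $S,T\ge0$ be self-adjoint, with $\mathrm{Dom}\,T\subset\mathrm{Dom}\,S$ and $\|Sf\|\le\|Tf\|$. Then the same holds for $S^t,T^t$ when $0\le t\le1$.

If $a$ is ergodic, no eigenvalue of $A$ on $\mathfrak n/\mathfrak n_2$ is a root of unity. Otherwise a nontrivial character of the torus $N/N_2\Gamma$ would have a finite orbit, whose sum is a nonconstant invariant function. Kronecker's theorem then gives $\rho>0$.

### 3.2. Frequencies on the central tori

Let $\Lambda_i$ be the set of linear forms on $\mathfrak n_i$ that vanish on $\mathfrak n_{i+1}$ and map $\log(\Gamma\cap N_i)$ into $2\pi\mathbb Z$. It is a lattice of rank $d_i$, dual to the torus $\mathbb T_i=N_i/(\Gamma\cap N_i)N_{i+1}$. The map $\lambda\mapsto\lambda A:=\lambda\circ A$ is an automorphism of this lattice.

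For $\lambda\in\Lambda_i$, let $|\lambda|$ be its norm and $|\lambda|_W$ the norm of its restriction to $W\cap\mathfrak n_i$. Put
$$\mathcal H_\lambda=\{f\in L^2(\mathcal X): e^Zf=e^{\mathbf i\lambda(Z)}f\ \text{ for all }Z\in\mathfrak n_i\}.$$

On $N_{i+1}$-invariant functions, $\pi(N_i)$ commutes with $\pi(N)$. An element $h\in\Gamma\cap N_i$ acts trivially on them, because $hg\Gamma=(hgh^{-1}g^{-1})g\Gamma$ and the commutator lies in $N_{i+1}$. So $\mathbb T_i$ acts on these functions, and its fixed vectors are the $N_i$-invariant functions. Fourier expansion on $\mathbb T_k,\dots,\mathbb T_1$ gives the orthogonal sum
$$\mathcal H=\bigoplus_{i=1}^k\ \bigoplus_{0\ne\lambda\in\Lambda_i}\mathcal H_\lambda. \tag{3.2}$$
The projections $f\mapsto f_\lambda$ commute with $\pi(N)$. By (3.1), composition with $a$ maps $\mathcal H_\lambda$ onto $\mathcal H_{\lambda A}$.

Now let $i\ge2$ and $0\ne\lambda\in\Lambda_i$. If one of $X,Y\in\mathfrak n$ lies in $\mathfrak n_{i-1}$, the commutator of $\exp X$ and $\exp Y$ equals $\exp[X,Y]$ modulo $N_{i+1}$. This gives the *Weyl relation*
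$$e^{sX}e^{uY}=e^{\mathbf i su\,\lambda([X,Y])}\,e^{uY}e^{sX}\qquad\text{on }\mathcal H_\lambda. \tag{3.3}$$
Fix a basis $\mathcal B_i\subset\log(\Gamma\cap N_{i-1})$ of $\mathfrak n_{i-1}$, and put $\mu_Y=\lambda([\,\cdot\,,Y])$ for $Y\in\mathcal B_i$. Then
$$\mu_Y\in\Lambda_1,\qquad|\mu_Y|\ll|\lambda|,\qquad\mu_Y\ne0\ \text{ for some }Y\in\mathcal B_i. \tag{3.4}$$
The first claim follows from $[\mathfrak n_2,\mathfrak n_{i-1}]\subset\mathfrak n_{i+1}$ and the commutator formula with $X\in\log\Gamma$. The last holds because $\mathfrak n_i=[\mathfrak n,\mathfrak n_{i-1}]$.

### 3.3. Diophantine properties of frequencies

Ergodicity is not assumed in this subsection. For $0\neq\lambda\in\Lambda_i$, let $\mathcal Z_\lambda$ be the real span of $\lambda,\lambda A,\lambda A^2,\dots$, and let $p_\lambda$ be the characteristic polynomial of $A$ acting on it.

As $\mathcal Z_\lambda$ is spanned by lattice vectors, $p_\lambda$ is a monic integer polynomial with constant term $\pm1$. It divides the characteristic polynomial of $A$ on $\mathfrak n_i/\mathfrak n_{i+1}$. The projection onto $W_\theta$ is a polynomial in $A$, so it annihilates $\lambda$ exactly when it annihilates $\mathcal Z_\lambda$. Thus
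$$|\lambda|_{W_\theta}\ne0\iff p_\lambda\text{ has a root of modulus }e^\theta. \tag{3.5}$$

The first lemma is a version of Katznelson's.

**Lemma 3.1.** *Let $W$ be a sum of some of the $W_\theta$, and $W'$ the sum of the others. If $\lambda\in\Lambda_i$ and $|\lambda|_W\ne0$, then*
$$|\lambda|_W\gg(1+|\lambda|_{W'})^{1-d_i}.$$

*Proof.* Write $\lambda=\mu+\nu$ by composing $\lambda$ with the projections onto $W$ and $W'$. Then $\nu\in\mathcal Z_\lambda$, $|\mu|\ll|\lambda|_W$ and $|\nu|\ll|\lambda|_{W'}$. Let $q=\dim\mathcal Z_\lambda\le d_i$.

The product $\lambda\wedge\lambda A\wedge\dots\wedge\lambda A^{q-1}$ is a nonzero vector of the lattice $\bigwedge^q\Lambda_i$, so its norm is $\gg1$. The same product formed with $\nu$ is zero. Indeed, the forms $\nu A^j$ vanish on $W\cap\mathfrak n_i$ while $\lambda$ does not, so they span a proper subspace of $\mathcal Z_\lambda$. Subtracting the two products gives
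$$1\ll|\mu|\,(|\mu|+|\nu|)^{q-1}.$$
This proves the lemma if $|\mu|\le1$. Otherwise $|\lambda|_W\gg1$ already. ∎

Call $\lambda$ *neutral* if $|\lambda|_{W_\theta}=0$ for all $\theta\ne0$. For $i\ge2$ put
$$b_\theta(\lambda)=\max\big\{|\lambda([X,Y])|:\ X\in W_\theta,\ Y\in W_{-\theta}\cap\mathfrak n_{i-1},\ \|X\|,\|Y\|\le1\big\}.$$

**Lemma 3.2.** *Let $0\ne\lambda\in\Lambda_i$.*

1. *If $|\lambda|_{W_-}=0$, then $\lambda$ is neutral and some eigenvalue of $A$ on $\mathfrak n_i/\mathfrak n_{i+1}$ is a root of unity.*
2. *Let $\lambda$ be neutral and $i\ge2$. Then $b_\theta(\lambda)\ne0$ for some $\theta$ with $|\theta|\ge\rho$. Whenever $b_\theta(\lambda)\ne0$, we have $b_\theta(\lambda)\gg(1+|\lambda|)^{1-d_1}$.*

*Proof.* (1) By (3.5), the roots of $p_\lambda$ have modulus at least $1$. Their product is $\pm1$, so all have modulus $1$. Apply (3.5) and Kronecker's theorem.

(2) Let $X\in W_\theta$ and $Y\in\mathfrak n_{i-1}$. Since $\lambda$ is neutral, $\lambda([X,Y])$ depends only on the $W_{-\theta}$-component of $Y$. Therefore
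$$b_\theta(\lambda)\asymp\max_{Y\in\mathcal B_i}|\mu_Y|_{W_\theta}.$$
The lower bound follows from (3.4) and Lemma 3.1 applied to $\mu_Y$. Next take $Y$ with $\mu_Y\ne0$. Then $p_{\mu_Y}$ is divisible by one of the polynomials in the definition of $\rho$. By (3.5), $|\mu_Y|_{W_\theta}\ne0$ for some $\theta$ with $|\theta|\ge\rho$. ∎

## 4. Preliminaries on unitary groups

### 4.1. Partial Sobolev norms

Let $W\subset\mathfrak n$ be a subspace with a fixed basis $(X_j)$. Let $\Delta_W=-\sum X_j^2$ be the self-adjoint operator associated with the closed form $\sum\|X_jf\|^2$, and put
$$\|f\|_{W,s}=\|(1+\Delta_W)^{s/2}f\|.$$
This is the norm denoted $\|f\|_{\exp W,s}$ in [W]. From the definition,
$$\|Xf\|\ll\|X\|\,\|f\|_{W,1}\qquad(X\in W). \tag{4.1}$$
The projections in (3.2) commute with $\Delta_W$, so $\|f\|_{W,s}^2=\sum_\lambda\|f_\lambda\|^2_{W,s}$ for $f\in\mathcal H$.

**Lemma 4.1.**

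1. *If $f\in\mathcal H_\lambda$ and $s,u\ge0$, then $(1+|\lambda|_W)^s\|f\|_{W,u}\ll\|f\|_{W,s+u}$.*
2. *If $X\in W$ and $0\le t\le1$, then $\||X|^tf\|\ll\|X\|^t\|f\|_{W,t}$.*

*Proof.* (1) A vector $Z\in W\cap\mathfrak n_i$ acts on $\mathcal H_\lambda$ as the scalar $\mathbf i\lambda(Z)$. By (4.1), the spectrum of $(1+\Delta_W)^{1/2}$ on $\mathcal H_\lambda$ is therefore bounded below by a constant multiple of $1+|\lambda|_W$.

(2) Apply the Heinz inequality to (4.1). ∎

### 4.2. An uncertainty inequality

The next lemma takes the place of [W, Lemma 8.5] and the representation theory behind it.

**Lemma 4.2.** *Let $e^{sX},e^{uY}$ be strongly continuous unitary groups on a Hilbert space, with $e^{sX}e^{uY}=e^{\mathbf ibsu}e^{uY}e^{sX}$ and $b\ne0$. Let $g\in\mathrm{Dom}\,Y$, $K=\|g\|+\|Yg\|$ and $0<t<\frac12$. Then $g=|X|^t\omega$ for some $\omega$ with $\|\omega\|\le(1-2t)^{-1/2}|b|^{-t}K$. In particular, for $f\in\mathrm{Dom}\,|X|^t$,*
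$$|\langle f,g\rangle|\ll|b|^{-t}\,\||X|^tf\|\,(\|g\|+\|Yg\|). \tag{4.2}$$

*Proof.* Let $\sigma$ be the spectral measure of $g$, so that $\langle e^{sX}g,g\rangle=\int e^{\mathbf isy}\,d\sigma(y)$. By the commutation relation, the spectral measure of $e^{uY}g$ is $\sigma$ translated by $bu$.

Given $x>0$, let $P$ be the spectral projection of $-\mathbf iX$ onto $(x,\infty)$, and take $u=2x/b$. Then
$$\sigma\big((-x,x]\big)=\|Pe^{uY}g\|^2-\|Pg\|^2\le2\|g\|\,\|e^{uY}g-g\|\le\frac{4x}{|b|}\|g\|\,\|Yg\|\le\frac{K^2x}{|b|}.$$
The total mass of $\sigma$ is at most $K^2$. Hence
$$\int|y|^{-2t}\,d\sigma(y)\le2tK^2\int_0^\infty\min\Big(1,\frac x{|b|}\Big)\,x^{-2t-1}\,dx=\frac{K^2|b|^{-2t}}{1-2t}.$$
So $\omega=|X|^{-t}g$ exists and has the stated bound. Finally, $\langle f,g\rangle=\langle|X|^tf,\omega\rangle$. ∎

## 5. Exponential order-2 mixing

*Proof of Theorem 1.1.* Put $\lambda'=\lambda A^{-m}$. By (3.2),
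$$\langle\psi\circ a^m,\xi\rangle=\sum_{i=1}^k\ \sum_{0\ne\lambda\in\Lambda_i}c_\lambda,\qquad c_\lambda=\langle\psi_{\lambda'}\circ a^m,\xi_\lambda\rangle .$$

*Case I: $|\lambda|_{W_-}\ne0$.* Lemma 3.1 and the identity $\lambda=\lambda'A^m$ give
$$(1+|\lambda|_{W_{+0}})^{1-d}\ll|\lambda|_{W_-}\ll e^{-(\chi-\epsilon)m}\,|\lambda'|_{W_-}.$$
Raising this to the power $r$ and using Lemma 4.1(1) twice, we get
$$|c_\lambda|\le\|\psi_{\lambda'}\|\,\|\xi_\lambda\|\ll e^{-r(\chi-\epsilon)m}\,\|\psi_{\lambda'}\|_{W_-,\,r}\,\|\xi_\lambda\|_{W_{+0},\,r(d-1)}. \tag{5.1}$$

*Case II: $|\lambda|_{W_-}=0$.* Here $|\lambda|\ll|\lambda|_{W_{+0}}$. By Lemma 3.2(1), $\lambda$ is neutral and $\delta=1$, and ergodicity forces $i\ge2$.

Lemma 3.2(2) supplies two vectors of norm at most $1$, one of them in $\mathfrak n_{i-1}$, whose exponents are opposite and of modulus at least $\rho$. Call the contracted one $X$ and the expanded one $Y$. They satisfy (3.3), and $b=\lambda([X,Y])$ obeys
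$$|b|^{-1}\ll(1+|\lambda|_{W_{+0}})^{d_1-1}.$$
By (3.1) and Lemma 4.1(2),
$$\||X|^t(\psi_{\lambda'}\circ a^m)\|=\||A^mX|^t\psi_{\lambda'}\|\ll e^{-t(\rho-\epsilon)m}\|\psi_{\lambda'}\|_{W_-,\,t}.$$
By (4.1), $\|\xi_\lambda\|+\|Y\xi_\lambda\|\ll\|\xi_\lambda\|_{W_{+0},1}$. Insert these bounds in (4.2), applied on $\mathcal H_\lambda$, and use Lemma 4.1(1):
$$|c_\lambda|\ll e^{-t(\rho-\epsilon)m}\,\|\psi_{\lambda'}\|_{W_-,\,t}\,\|\xi_\lambda\|_{W_{+0},\,1+t(d_1-1)}. \tag{5.2}$$

The map $\lambda\mapsto\lambda'$ is a bijection. Summing (5.1) and (5.2) by the Cauchy–Schwarz inequality proves the theorem. ∎

**Remark 5.1.** The definition of $\rho$ gives each rational block an exponent of modulus at least $\rho$, but does not prescribe its sign. The proof of [W, Lemma 10.6] takes it to be positive. In Case II either sign will do, because the Weyl relation is symmetric in the two vectors.

## 6. Study of the multiple fractional equation

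### 6.1. Main result

Fix subspaces $E_i\subset\mathfrak n_i$ with $E_1+\mathfrak n_2=\mathfrak n$. Call $\mathcal D\subset\mathfrak n_i$ *Diophantine for $E_i$* if
$$|\lambda|_{\mathcal D}\gg(1+|\lambda|_{E_i})^{-d_i}\qquad\text{whenever }\lambda\in\Lambda_i,\ |\lambda|_{E_i}\ne0 .$$
Wang's condition, written in integer coordinates on a rational $E_i$, implies this one. Assume the following.

- The subspace $\mathcal D$, with basis $(\mathfrak u_j)$, is Diophantine for $E_1$.
- Each $\mathcal D_i$, with basis $(\mathfrak u_{i,j})$, is Diophantine for $E_i$.
- The subspaces $V_i\subset\mathfrak n_i$ satisfy $E_i+\mathfrak n_{i+1}=V_i+\mathcal D_i+\mathfrak n_{i+1}$.
- For $i\ge2$, $\mathfrak n_{i-1}=U_i\oplus Q_i$, where $Q_i=\{w\in\mathfrak n_{i-1}:[w,\mathcal D]\subset E_i+\mathfrak n_{i+1}\}$.

For smooth $\xi\in\mathcal H$, put $\xi_i=\sum_{0\ne\lambda\in\Lambda_i}\xi_\lambda$. Write $\xi_i=\xi_{i,1}+\xi_{i,2}$, where $\xi_{i,1}$ collects the $\lambda$ that vanish on $E_i$.

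Both parts are $N_{i+1}$-invariant and orthogonal to the $N_i$-invariant functions. The first is $\exp(E_i)N_{i+1}$-invariant, and the second is orthogonal to all such functions. The projections commute with $\pi(N)$, so $\|\mathcal P\xi_{i,l}\|\le\|\mathcal P\xi\|$ for $l=1,2$ and every $\mathcal P$ in the enveloping algebra. Also $\xi_{i,1}=0$ if $E_i+\mathfrak n_{i+1}=\mathfrak n_i$. Together with these remarks, the next result contains [W, Theorem 6.1].

**Theorem 6.1.** *Let $r>0$ and $0<t<\frac12$. There are $\varpi_{i,j},\omega_{i,j}\in\mathcal H$ such that*
$$\xi_{i,2}=\sum_j|\mathfrak u_{i,j}|^r\varpi_{i,j},\qquad\|\varpi_{i,j}\|\ll\|\xi_i\|_{V_i,\,rd_i}\qquad(i\ge1),$$
$$\xi_{i,1}=\sum_j|\mathfrak u_j|^t\omega_{i,j},\qquad\|\omega_{i,j}\|\ll\|\xi_i\|_{U_i+\mathfrak n_i,\,1+td_1}\qquad(i\ge2).$$
*For integer $r$, one may replace $|\mathfrak u_{i,j}|^r$ by $\mathfrak u_{i,j}^r$.*

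### 6.2. Proof of Theorem 6.1

Suppose $|\lambda|_{E_i}\ne0$. We have $|\lambda|_{E_i}\ll|\lambda|_{V_i}+|\lambda|_{\mathcal D_i}$. Either $|\lambda|_{\mathcal D_i}\ge1$, or $1+|\lambda|_{E_i}\ll1+|\lambda|_{V_i}$ and the Diophantine condition applies. In both cases
$$|\lambda(\mathfrak u_{i,j})|\gg(1+|\lambda|_{V_i})^{-d_i}\quad\text{for some }j=j(\lambda).$$
Divide $\xi_\lambda$ by $|\lambda(\mathfrak u_{i,j})|^r$, or by $(\mathbf i\lambda(\mathfrak u_{i,j}))^r$ in the integer version. By Lemma 4.1(1), the quotient has norm $\ll\|\xi_\lambda\|_{V_i,rd_i}$.

Suppose $\lambda\neq0$ and $|\lambda|_{E_i}=0$, so that $i\ge2$. By (3.4) and the Diophantine condition on $\mathcal D$, there are $Y\in\mathcal B_i$ and $j=j(\lambda)$ with
$$|\lambda([\mathfrak u_j,Y])|\gg(1+|\lambda|)^{-d_1}.$$
Replacing $Y$ by its $U_i$-component does not change the left side. Lemmas 4.2 and 4.1(1) then give $\xi_\lambda=|\mathfrak u_j|^t\omega_\lambda$, with $\omega_\lambda\in\mathcal H_\lambda$ and $\|\omega_\lambda\|\ll\|\xi_\lambda\|_{U_i+\mathfrak n_i,1+td_1}$.

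In each case, add the solutions with a given value of $j(\lambda)$. They are orthogonal and the operators are closed, so the sums have the required properties. ∎

## 7. Higher order mixing for rank-one actions

### 7.1. Notation

Let $W$ be an $A$-invariant subalgebra, and write $s=j+\beta$ with $j$ an integer and $0\le\beta<1$. Put
$$\|f\|_{W,C^s}=\sup_D\|Df\|_\infty+\sup_{D,\ 0\ne X\in W}\|X\|^{-\beta}\|e^XDf-Df\|_\infty,$$
where $D$ runs over products of at most $j$ unit vectors of $W$. For $W=\mathfrak n$ we write $\|f\|_{C^s}$. The Leibniz rule and (3.1) give
$$\|fg\|_{W,C^s}\ll\|f\|_{W,C^s}\|g\|_{W,C^s},\qquad\|f\circ a^m\|_{W,C^s}\ll(1+\|A^m|_W\|)^s\|f\|_{W,C^s}. \tag{7.1}$$

We also use the standard embedding $\|f\|_{W,s'}\ll\|f\|_{W,C^s}$ for $s'<s$. It is immediate for $s'\le j$. For $j<s'<s$, normalize $\|f\|_{W,C^s}=1$ and let $f_h$ be the mollification of $f$ along $\exp W$ at scale $h$. Then $\|f-f_h\|_{W,C^j}\ll h^\beta$ and $\|f_h\|_{W,C^{j+1}}\ll h^{\beta-1}$. Sobolev norms are log-convex in the order, so $\|f_h-f_{h/2}\|_{W,s'}\ll h^{s-s'}$. This is summable over dyadic $h\le1$.

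### 7.2. Main result

Let $a$ be ergodic, $r>0$ and $\epsilon>0$ small. Put $\kappa_1(m)=e^{-r(\chi-\epsilon)m}$ and $\kappa_2(m)=\delta e^{-(\rho/2-\epsilon)m}$. The following are the estimates of [W, Theorem 11.1], and the deduction is essentially Wang's.

**Theorem 7.1.** *Let $f_1,\dots,f_n$ be smooth, and let $z_1\le\dots\le z_n$ be integers with least gap $\gamma$. Put $I=\int\prod_jf_j\circ a^{z_j}\,d\varrho$.*

1. *If $\int f_1\,d\varrho=0$ and $m=z_2-z_1$, then*
$$|I|\ll\kappa_1(m)\|f_1\|_{W_{+0},C^{rd}}\prod_{j\ge2}\|f_j\|_{W_-,C^r}+\kappa_2(m)\|f_1\|_{W_{+0},C^{s_0}}\prod_{j\ge2}\|f_j\|_{W_-,C^{1/2}}.$$
2. *In general,*
$$\Big|I-\prod_j\int f_j\,d\varrho\Big|\ll\kappa_1(\gamma)\prod_j\|f_j\|_{C^{rd}}+\kappa_2(\gamma)\prod_j\|f_j\|_{C^{s_0}}.$$
3. *If $n=3$ and all means vanish, (2) holds with $(z_3-z_1)/2$ in place of $\gamma$.*

*Proof.* Apply Theorem 1.1 with slightly smaller $r$, smaller $\epsilon$, and $t$ near $\frac12$, and then use the embedding. If one of the smooth functions $\psi,\xi$ has mean zero, we may subtract the mean of the other, and we obtain
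$$|\langle\psi\circ a^m,\xi\rangle|\ll\kappa_1(m)\|\psi\|_{W_-,C^r}\|\xi\|_{W_{+0},C^{rd}}+\kappa_2(m)\|\psi\|_{W_-,C^{1/2}}\|\xi\|_{W_{+0},C^{s_0}}. \tag{7.2}$$

For (1), take $\xi=\bar f_1$ and $\psi=\prod_{j\ge2}f_j\circ a^{z_j-z_2}$. Use (7.1) and the boundedness of positive powers of $A|_{W_-}$.

For (2), split $f_1$ into its mean and a function of mean zero, apply (1), and induct on $n$.

For (3), use (1) if $z_2-z_1\ge z_3-z_2$. Otherwise take $m=z_3-z_2$, $\psi=f_3$ and $\bar\xi=f_2\cdot(f_1\circ a^{z_1-z_2})$. Negative powers of $A|_{W_{+0}}$ grow at most polynomially, so (7.1) costs a power of $1+m$. This is absorbed by using (7.2) with $\epsilon/2$. ∎

As Wang observes, (3) has no analogue for $n\ge4$. Indeed, $\int(f^2\circ a^m)\,h^{n-2}\to\int f^2\int h^{n-2}$, which is nonzero for suitable real $f,h$ of mean zero.

## 8. Higher order mixing for higher rank actions

### 8.1. Notation

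Let $\alpha$ be an action of $\mathbb Z^\ell$ by automorphisms, and put $A^z=d\alpha(z)$. Now $\theta$ denotes a Lyapunov functional and $W_\theta$ its subspace, so that $\|A^z|_{W_\theta}\|\le C_\epsilon e^{\theta(z)+\epsilon\|z\|}$. Put $\delta=1$ if the $A^z$ have a common eigenvector in $\mathfrak n\otimes\mathbb C$ whose eigenvalues are all roots of unity, and $\delta=0$ otherwise.

For $\mathfrak z=(z_1,\dots,z_n)$ with distinct entries, set
$$\gamma=\min_{p\ne q}\|z_p-z_q\|,\qquad\Theta=\min_{p\ne q,\ \theta\ne0}\frac{|\theta(z_p-z_q)|}{\|z_p-z_q\|},$$
$$\eta=\min\Big\{1,\ \max_{\theta,p,q:\ \theta(z_p)<\theta(z_q)}\|A^{z_p-z_q}|_{W_\theta}\|\Big\}.$$

### 8.2. Main result

**Theorem 8.1.** *Suppose some $\alpha(z)$ is ergodic and $\Theta>0$. For $r>0$, $0<t<\frac12$ and smooth $f_1,\dots,f_n$,*
$$\Big|\int\prod_jf_j\circ\alpha(z_j)\,d\varrho-\prod_j\int f_j\,d\varrho\Big|\le C_{n,r}\,\eta^r\prod_j\|f_j\|_{C^{rd}}+\delta\,C_{n,t}\,\eta^t\prod_j\|f_j\|_{C^{s_0}}.$$

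**Remark 8.2.** Since $\eta\le C_\epsilon e^{-(\Theta-\epsilon)\gamma}$ for $\epsilon<\Theta$, this contains [W, Theorem 12.5].

It also gives both parts of [W, Theorem 12.1]. The number $\Theta$ depends only on the direction of $\mathfrak z$. It is positive off finitely many hyperplanes, hence on a set of density one. Next consider the cone where $|\theta(z_p-z_q)|>2c\|\mathfrak z\|$ for all $p\neq q$ and $\theta\neq0$. Its boundary is null, so its lattice points have density equal to its relative volume, which tends to $1$ as $c\to0$. On this cone $\Theta\ge c$, and therefore $\eta\le\min\{1,C_ce^{-c\gamma/2}\}\le2e^{-\mathfrak r\gamma}$ for some $\mathfrak r=\mathfrak r(c)>0$.

### 8.3. Proof of Theorem 8.1

We may assume $\eta<1$. Choose $z_0\in\mathbb Z^\ell$ at which the nonzero Lyapunov functionals take distinct nonzero values. The $W_\theta$ are then the Lyapunov subspaces of $a=\alpha(z_0)$, and we apply §3.3 to this $a$.

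The neutral frequencies form an $\alpha$-invariant subgroup $\Lambda_i^0\subset\Lambda_i$. On its span, the eigenvalues of each $A^z$ have modulus $1$, so they are roots of unity. Hence $\Lambda_i^0\ne0$ forces $\delta=1$ and, by ergodicity, $i\ge2$. Moreover $\rho>0$ for $a$. Otherwise some factor $p$ in the definition of $\rho$ would have all its roots on the unit circle, and any $0\ne\lambda\in\Lambda_1$ with $\lambda p(A)=0$ would be neutral.

For $f=(f_1,\dots,f_n)$ write $M(f)=\int\prod_jf_j\circ\alpha(z_j)\,d\varrho$. Averaging successively over $\mathbb T_k,\dots,\mathbb T_1$ turns each $f_j$ into its mean and increases no $C^s$ norm. So it suffices to fix $i$, assume that the $f_j$ are $N_{i+1}$-invariant, and bound $M(f)-M(\Pi_0f)$, where $\Pi_0$ is the average over $\mathbb T_i$.

Let $\Pi$ be the average over the annihilator of $\Lambda_i^0$ in $\mathbb T_i$. It retains exactly the neutral frequencies. For $\boldsymbol\lambda\in\Lambda_i^n$ put $M_{\boldsymbol\lambda}=M(f_{1,\lambda_1},\dots,f_{n,\lambda_n})$.

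*Step 1: from $f$ to $\Pi f$.* Suppose $M_{\boldsymbol\lambda}\ne0$, so that $\sum_p\lambda_pA^{z_p}=0$, and suppose that not all $\lambda_p$ are neutral. Take $\theta\ne0$ with $|\lambda_q|_{W_\theta}\ne0$ for some $q$, and among these $q$ take the one with the largest $\theta(z_q)$. On $W_\theta\cap\mathfrak n_i$ we have
$$\lambda_q=-\sum_{\theta(z_p)<\theta(z_q)}\lambda_pA^{z_p-z_q}.$$
Put $L=\max_p|\lambda_p|\gg1$. Lemma 3.1 gives $L^{1-d}\ll|\lambda_q|_{W_\theta}\ll\eta L$. Thus $L>R:=c_0\eta^{-1/d}$ for a constant $c_0>0$.

Choose a Schwartz function $K$ on $\mathfrak n_i/\mathfrak n_{i+1}$ whose Fourier transform is supported in the unit ball and equals $1$ near $0$. Put $Sf_j=\int K(Z)\,e^{Z/R}f_j\,dZ$. This function has only frequencies of norm at most $R$, so $M(Sf)=M(\Pi Sf)$.

We have $\|Sf_j\|_\infty\ll\|f_j\|_\infty$. Since $K$ has integral $1$ and vanishing higher moments, Taylor's formula gives $\|f_j-Sf_j\|_\infty\ll R^{-rd}\|f_j\|_{C^{rd}}$. Therefore
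$$|M(f)-M(\Pi f)|\ll\eta^r\prod_j\|f_j\|_{C^{rd}}.$$

*Step 2: from $\Pi f$ to $\Pi_0f$.* There is nothing to prove unless $\delta=1$ and $i\ge2$. The difference $M(\Pi f)-M(\Pi_0f)$ is the sum of $M_{\boldsymbol\lambda}$ over the nonzero tuples of neutral frequencies. Fix such a tuple.

By Lemma 3.2(2), there is $\theta\ne0$ with $b_\theta(\lambda_q)\ne0$ for some $q$. Among these $q$ take the one with the largest $\theta(z_q)$. Let $X\in W_\theta$ and $Y\in W_{-\theta}\cap\mathfrak n_{i-1}$ attain $b_\theta(\lambda_q)$. With $g_p=f_{p,\lambda_p}\circ\alpha(z_p-z_q)$, write
$$M_{\boldsymbol\lambda}=\int FG\,d\varrho,\qquad F=\prod_{\theta(z_p)<\theta(z_q)}g_p,\qquad G=\prod_{\theta(z_p)\ge\theta(z_q)}g_p .$$
The function $G$ lies in a single space $\mathcal H_\nu$. By the choice of $q$, every other index $p$ in $G$ has $b_\theta(\lambda_p)=0$. Hence $\nu([X,Y])=\lambda_q([X,Y])$.

Let $K_F$ and $K_G$ be the products of the norms $\|f_{p,\lambda_p}\|_{C^1}$ over the two blocks. By (3.1) and the definition of $\eta$,
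$$\|F\|\le K_F,\qquad\|XF\|\ll\eta K_F,\qquad\|G\|+\|YG\|\ll K_G.$$
Hölder's inequality for the spectral measure gives $\||X|^t\bar F\|\le\|F\|^{1-t}\|XF\|^t$. Lemmas 4.2 and 3.2(2) now yield
$$|M_{\boldsymbol\lambda}|\ll\eta^t\prod_p(1+|\lambda_p|)^{t(d_1-1)}\|f_{p,\lambda_p}\|_{C^1}.$$

Integration by parts on $\mathbb T_i$ gives $\|f_{p,\lambda}\|_{C^1}\ll(1+|\lambda|)^{-\dim\mathfrak n}\|f_p\|_{C^{s_0}}$. Since $\dim\mathfrak n\ge d_1+d_i>t(d_1-1)+d_i$, the sum over $\boldsymbol\lambda$ converges absolutely, and
$$|M(\Pi f)-M(\Pi_0f)|\ll\eta^t\prod_j\|f_j\|_{C^{s_0}}.\qquad∎$$
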